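# Sharp $L^2$ asymptotics for weakly dissipative cubic Schrödinger equations without gauge invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Nishii, Sagawa and Sunagawa proved that small solutions of weakly dissipative cubic derivative Schrödinger equations on the line decay like $(\log t)^{-1/4}$ in $L^2$, provided the terms $u^3$, $|u|^2\bar u$, $\bar u^3$ are absent. We allow these terms, under an explicit stability condition on a planar ODE. We prove global existence and replace the upper and lower bounds by asymptotic formulas. When the dissipation degenerates at frequency zero, the new terms change the sharp rate to $(\log t\,\log\log t)^{-1/4}$.

## 1. Introduction

Consider, for $t\ge0$ and $x\in\mathbb R$,
$$Lu:=i\partial_tu+\tfrac12\partial_x^2u=N(u,u_x),\qquad u(0)=\varphi\in X:=H^3\cap H^{2,1}.$$
Here $H^{2,1}=\{\varphi:\langle x\rangle\varphi\in H^2\}$, and $N$ is a homogeneous cubic polynomial in $u,\bar u,u_x,\bar u_x$. We write $\varepsilon=\|\varphi\|_X>0$ and use the unitary Fourier transform.

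Decompose $N=\sum_{k=\pm1,\pm3}N_k$, where $N_k(e^{i\theta}z,e^{i\theta}w)=e^{ik\theta}N_k(z,w)$. Define $\nu$ and $\mu_k$ by
$$N_1(z,i\xi z)=\nu(\xi)|z|^2z,\qquad N(z,0)=\mu_1|z|^2z+\mu_3z^3+\mu_{-1}|z|^2\bar z+\mu_{-3}\bar z^3 .$$
The definition of weak dissipativity in [9] consists of two conditions:

- **(W)** $\operatorname{Im}\nu(\xi)=-c_0(\xi-\xi_0)^2$ for some $c_0>0$ and $\xi_0\in\mathbb R$.
- **(G)** $\mu_3=\mu_{-1}=\mu_{-3}=0$.

### Previous results

Under (G) and $\operatorname{Im}\nu\le0$, small solutions are global [2, 6, 14]. Under (G) and (W), Li, Nishii, Sagawa and Sunagawa [9], improving [8], proved
$$\|u(t)\|_2\le C\varepsilon\bigl(1+\varepsilon^2\log(1+t)\bigr)^{-1/4}.\tag{1.1}$$
They also proved $\liminf(\log t)^{1/4}\|u(t)\|_2>0$ when $\varphi$ is a small multiple of a fixed $\psi$ with $\hat\psi(\xi_0)\neq0$. In a 2026 sequel, Li, Sagawa, Sunagawa and Washio [11] show that the order $\varepsilon^{1/2}(\log t)^{-1/4}$ is optimal if $\hat\psi(\xi_0)\ne0$, and that the decay is enhanced if $\hat\psi(\xi_0)=0$.

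The three terms excluded by (G) are set aside as the "worst terms" in [9, 10, 14]. For equations without derivatives that contain them, Murphy and Pusateri [12] proved existence up to time $\exp(c/\varepsilon^2)$. Global results are known for particular nonlinearities and specially prepared data [3, 4, 13].

### New results

We show that the effect of these terms is governed by the ODE
$$\dot z=f(z):=-i\mu_1|z|^2z-\frac{i\mu_3}{\sqrt3}z^3-\mu_{-1}|z|^2\bar z-\frac{\mu_{-3}}{\sqrt3}\bar z^3 .\tag{1.2}$$
Define real functions $p,q$ by $p(\theta)+iq(\theta)=e^{-i\theta}f(e^{i\theta})$. In polar coordinates, (1.2) reads $\dot r=p(\theta)r^3$, $\dot\theta=q(\theta)r^2$. We replace (G) by either of the following conditions.

- **(S)** Either $q$ has zeros and $p<0$ at each of them, or $q$ has no zeros and $\int_0^{2\pi}p/|q|<0$.
- **(S′)** There is an interval $\Sigma=[\theta_1,\theta_2]$ with $q(\theta_1)>0>q(\theta_2)$ and with $p<0$ at each zero of $q$ in $\Sigma$. The datum satisfies $|\hat\varphi(0)|\ge\varepsilon^2$ and $\arg\hat\varphi(0)-\pi/4\in\Sigma \pmod{2\pi}$.

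Condition (S) says that $0$ is asymptotically stable for (1.2). It does not restrict the data. Constants and smallness thresholds below may depend on $N$ and $\Sigma$.

**Theorem 1.** Assume $\operatorname{Im}\nu\le0$ and one of (G), (S), (S′). For small $\varepsilon$, the solution is global and
$$\mathcal B(t):=\langle t\rangle^{1/2}\|u(t)\|_{W^{2,\infty}}+\|\langle\xi\rangle^2\hat u(t)\|_\infty\le C\varepsilon\qquad(t\ge0).\tag{1.3}$$
If (W) also holds, then so does (1.1).

**Theorem 2.** Assume (W) and one of (G), (S), (S′). If $\xi_0=0$, assume (G). Let $\delta>0$, and let $\varepsilon$ be small depending on $\delta$. Then $m=\lim_{t\to\infty}|\hat u(t,\xi_0)|$ exists, $m=|\hat\varphi(\xi_0)|+O(\varepsilon^3)$, and
$$\|u(t)\|_2^2=\frac{\pi m}{\sqrt{2c_0\log t}}+O\bigl((\log t)^{-2/3+\delta}\bigr).\tag{1.4}$$
Thus either $(\log t)^{1/4}\|u(t)\|_2$ has a positive limit, or $\|u(t)\|_2=O((\log t)^{-1/3+\delta/2})$.

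Under (G) or (S), the second alternative also occurs. Let $\psi,\psi_1\in X$ satisfy $\psi\ne0$, $\hat\psi(\xi_0)=0$ and $\hat\psi_1(\xi_0)=1$. For each small $\varepsilon_1>0$ there is a complex number $c=O(\varepsilon_1^3)$ such that $m=0$ for $\varphi=\varepsilon_1\psi+c\psi_1$.

**Theorem 3.** Assume (W) with $\xi_0=0$, and (S) or (S′). For small $\varepsilon$, as $t\to\infty$,
$$\|u(t)\|_2^2=\frac{\pi}{\sqrt{2c_0\log t}}\Bigl(|\hat u(\log t,0)|+O\bigl((\log\log t)^{-3/4}\bigr)\Bigr),\tag{1.5}$$
and
$$\|u(t)\|_2\lesssim(\log t\,\log\log t)^{-1/4}.$$
If $|\hat\varphi(0)|\ge\varepsilon^2$, the reverse inequality holds for large $t$. If moreover $q$ changes sign, then for some zero $\theta_*$ of $q$ with $p(\theta_*)<0$,
$$\lim_{t\to\infty}(\log t\,\log\log t)^{1/2}\|u(t)\|_2^2=\frac{\pi}{2\sqrt{c_0|p(\theta_*)|}} .\tag{1.6}$$

Some stability assumption is necessary.

**Proposition 4.** If (1.2) has a solution that is unbounded in forward time, then no constant $C$ makes (1.3) true for all small data.

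**Examples.**

1. Under (W), if $|\mu_{-1}|+(|\mu_3|+|\mu_{-3}|)/\sqrt3<c_0\xi_0^2$, then $p<0$ everywhere. So (S) holds.

2. Let $N=-i|u_x|^2u+\mu u^3$ with $\mu\ne0$. Then $p+iq=-\frac{|\mu|}{\sqrt3}e^{2i(\theta-\theta_*)}$ for some $\theta_*$. Condition (S′) holds for small positive multiples of any $\psi$ with $\mu\hat\psi(0)^2\notin(-\infty,0]$, and
$$\|u(t)\|_2^2\sim\frac{3^{1/4}\pi}{2\sqrt{|\mu|\log t\,\log\log t}} .$$
An arbitrarily small $u^3$ term therefore changes the rate in the model example of [9].

3. For $N=-i|u_x|^2u-|u|^2u+\sqrt3(i-1)u^3-(1+i)|u|^2\bar u$ we have $p=2\cos2\theta$ and $q=p+1$. So (S) holds, and the faster decay holds for all small data.

Under (G), Theorem 1 is known. To my knowledge, all three theorems are new when (G) fails. Under (G), Theorem 2 sharpens [9]. I know [11] only through its abstract, so that special case may overlap with it. I do not treat neutrally stable cases of (1.2) outside (G), and I do not claim that the error exponent in (1.4) is optimal.

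The factorization of the free group and the use of a zero-frequency ODE go back to Hayashi and Naumkin. The norm $t^{-1/4}\|Ju\|_2$, with $J=x+it\partial_x$, is the one used in [12]. The main new estimate, Lemma 4.2, bounds this norm by $|\hat u(t,0)|^3$ plus a decaying term. Under (S) or (S′), this bound is integrable against $dt/t$.

## 2. Setup and energy estimates

We use the standard local theory ([7], [14, Lemma 5.1]). For every cubic $N$ and $\varphi\in X$, there is a unique solution in $C([0,T];X)$, where $T>0$ depends only on a bound for $\|\varphi\|_X$.

Fix $\gamma\in(0,\frac1{20}]$ and put $a=\frac14-\gamma\ge\frac15$. In Sections 2–5 we assume
$$\mathcal B(t)\le\eta:=K\varepsilon\quad\text{on }[0,T_*],\tag{B}$$
where $K\ge1$ and $\varepsilon$ is small depending on $K$ and $\gamma$. Implicit constants do not depend on $K$, $T_*$ or $\varepsilon$. Note that (B) implies $\|u\|_{H^1}\lesssim\eta$. Sections 2–4 apply to every cubic $N$.

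**Lemma 2.1.** We have
$$\|u\|_{H^3}+\|Ju_x\|_{H^1}\lesssim\varepsilon\langle t\rangle^\gamma,\qquad \|u(t)\|_X\le C(t)\varepsilon,$$
with $C(t)$ locally bounded. If $\tilde u$ is another solution satisfying (B), then $\|u(t)-\tilde u(t)\|_2\le C(t)\|u(0)-\tilde u(0)\|_2$.

*Proof.* We use a version of the smoothing argument of [5]. Let $\mathcal G$ be the list consisting of $u,u_x$ and their conjugates. For the last assertion, add those of $\tilde u$. Put $\vartheta=\eta^2/\langle t\rangle$, so that $\|g\|_{W^{1,\infty}}^2\lesssim\vartheta$ for $g\in\mathcal G$.

Suppose that $w\in C_tL^2$ solves $Lw=b_1w_x+b_2\bar w_x+F$, where $b_1,b_2$ are quadratic forms in $\mathcal G$. We claim that
$$\|w(t)\|_2\lesssim\|w(0)\|_2+\int_0^t(\vartheta\|w\|_2+\|F\|_2)\,dt'.\tag{2.1}$$
The $b_j$ are Lipschitz in $x$, so by Friedrichs' mollifier lemma we may assume that $w$ is smooth in $x$. Put $D=-i\partial_x$, $Q=\operatorname{sgn}D$, and
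$$\rho=\tfrac12\sum_{g\in\mathcal G}|g|^2,\qquad\Phi=\int_{-\infty}^x\rho,\qquad \mathcal S(h)=\tfrac12\sum_{g\in\mathcal G}\bigl\||D|^{1/2}(gh)\bigr\|_2^2 .$$
Then $\|\Phi\|_{W^{1,\infty}}\lesssim\eta^2$. The identity $\partial_t|g|^2=-\partial_x\operatorname{Im}(\bar gg_x)+2\operatorname{Im}(\bar gLg)$, applied to each solution and its derivative, gives $\|\Phi_t\|_\infty\lesssim\vartheta$.

Calderón's estimate [1] states that $\|[|D|,g]\|_{L^2\to L^2}\lesssim\|g_x\|_\infty$. Together with $Q\rho D-\rho|D|=[|D|,\rho]+iQ\rho_x$, it gives
$$\mathcal S(h)=\operatorname{Re}\langle\rho|D|h,h\rangle+O(\vartheta\|h\|_2^2)=\mathcal S(Qh)+O(\vartheta\|h\|_2^2).$$
Since multiplication by $\Phi$ is bounded on $H^{1/2}$, we have $\mathcal S(\Phi h)\lesssim\eta^4(\mathcal S(h)+\vartheta\|h\|_2^2)$. Writing $g_1g_2w_x=g_2(g_1w)_x-g_2(g_1)_xw$ and using $\mathcal S(\bar w)=\mathcal S(w)$, we also get
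$$|\langle b_1w_x+b_2\bar w_x,h\rangle|\lesssim\mathcal S(w)+\mathcal S(h)+\vartheta(\|w\|_2^2+\|h\|_2^2).$$

Let $\mathcal E=\|w\|_2^2-M\operatorname{Re}\langle\Phi Qw,w\rangle$ and $h=2w-M(\Phi Q+Q\Phi)w$. Integration by parts gives
$$\mathcal E'=-M\mathcal S(w)+O(M\vartheta\|w\|_2^2)+\operatorname{Im}\langle Lw,h\rangle .$$
If $M\eta^2$ is small, then $\mathcal E\asymp\|w\|_2^2$ and $\mathcal S(h)\lesssim\mathcal S(w)+\vartheta\|w\|_2^2$, uniformly in $M$. Choose $M$ large and then $\eta$ small. This yields $\mathcal E'\lesssim\vartheta\|w\|_2^2+\|F\|_2\|w\|_2$, which proves (2.1).

Now let $P=x\partial_x+2t\partial_t$. Then
$$Pu=Ju_x-2itN\in C_tH^1,\qquad LPu=(P+2)N,\qquad Pu_x=(Pu)_x-u_x .$$
By Leibniz' rule, each of $w=u,\ \partial_x^3u,\ Pu,\ \partial_xPu$ solves an equation of the above form with $\|F\|_2\lesssim\vartheta(\|u\|_{H^3}+\|Pu\|_{H^1})$. Gronwall's inequality gives $\|u\|_{H^3}+\|Pu\|_{H^1}\lesssim\varepsilon\langle t\rangle^{C\eta^2}$. Since $t\|N\|_{H^1}\lesssim\eta^2\|u\|_{H^2}$, the first assertion follows.

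The second follows from $LJu=JN$, the bound $\|JN\|_2\lesssim\eta^2(\|Ju\|_2+\|Ju_x\|_2+\|u\|_{H^2})$, and Gronwall's inequality. For the third, apply (2.1) to $w=u-\tilde u$, for which $\|F\|_2\lesssim\vartheta\|w\|_2$. ∎

## 3. The profile equation

Put $U(s)=e^{is\partial^2/2}$ and
$$\alpha(t,\xi)=e^{-i\pi/4}e^{it\xi^2/2}\hat u(t,\xi),\qquad z(t)=\alpha(t,0).$$
Lemma 2.1 gives
$$|\partial_t\alpha|\lesssim\|N\|_1\lesssim\varepsilon^3\langle t\rangle^{3\gamma}.\tag{3.1}$$
For $t\ge1$ define
$$A=(\alpha,i\xi\alpha,-\xi^2\alpha),\qquad V=(v_0,v_1,v_2)=U(-1/t)A,\qquad v=(v_0,v_1),$$
$$Y(t)=t^{-1/4}\|A\|_{H^1}=t^{-1/4}\|V\|_{H^1}.$$
From now on, primes on functions denote derivatives in the frequency variable.

Completing squares in the Gaussian integrals gives $\partial_x^ju=t^{-1/2}e^{ix^2/2t}v_j(t,x/t)$ and
$$it\,\partial_t\alpha=\sum_kd_ke^{i\omega_kt\xi^2}H_k,\qquad H_k=\mathcal T_kN_k(v),\qquad \mathcal T_kg(\xi)=\bigl[U(\tfrac1{kt})g\bigr](\xi/k).\tag{3.2}$$
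Here $\omega_k=\frac{k-1}{2k}$ and $(d_1,d_3,d_{-1},d_{-3})=(1,\frac1{\sqrt3},-i,-\frac i{\sqrt3})$. Since $\|v_j'\|_2=\|J\partial_x^ju\|_2$, (B) and Lemma 2.1 give
$$\|A\|_\infty+\|V\|_\infty\lesssim\eta,\qquad\|V\|_2+\|(v_1,v_2)\|_{H^1}\lesssim\varepsilon t^\gamma .\tag{3.3}$$

For $g\in H^1$ and $|s|\le1/t$, integration by parts and the bound $|\int_b^\infty e^{iy^2/2}dy|\lesssim\langle b\rangle^{-1}$ for $b\ge0$ give
$$|U(s)g(y_0)-g(y_0)|\lesssim\int\frac{|g'(y)|}{\langle\sqrt t(y-y_0)\rangle}dy\lesssim t^{-1/4}\|g'\|_2 .\tag{3.4}$$
By (3.4) and Cauchy–Schwarz,
$$\|V-A\|_\infty\lesssim Y,\qquad|A(\xi)-A(0)|\le(t\xi^2)^{1/4}Y.\tag{3.5}$$
Hardy's inequality $\|(g-g(y_0))/(y-y_0)\|_2\le2\|g'\|_2$ then yields
$$\bigl\|\langle\sqrt t(y-y_0)\rangle^{-1}(V(y)-A(y_0))\bigr\|_{L^2_y}\lesssim t^{-1/4}Y.\tag{3.6}$$

Let $h_k(t,\xi)=N_k(\alpha(t,y),iy\alpha(t,y))|_{y=\xi/k}$, so that $h_1=\nu|\alpha|^2\alpha$. Define $R$ by
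$$it\,\partial_t\alpha=\sum_kd_ke^{i\omega_kt\xi^2}h_k+R.\tag{3.7}$$
At $\xi=0$ this reads
$$t\,\partial_tz=f(z)-iR(t,0).\tag{3.8}$$

**Lemma 3.1.** Each $|H_k-h_k|$, and hence $|R|$, is bounded by each of the following:

(a) $C\eta^2\langle\xi\rangle^{-2}Y$;

(b) $CY\bigl(\max_l|A(\xi/l)|^2+\eta Y\bigr)$, where $l\in\{\pm1,\pm3\}$;

(c) $C_r\eta^2(\varepsilon+Y)t^{-a}$, provided $|\xi|\ge r>0$.

*Proof.* Put $y_0=\xi/k$.

(b) We have $|V|^2\lesssim|A(y_0)|^2+\eta|V-A(y_0)|$ and $|N_k(v)'|\lesssim|V|^2|V'|$. Apply (3.4), Cauchy–Schwarz and (3.6). This bounds $H_k(\xi)-N_k(v(y_0))$ as claimed. The difference $N_k(v(y_0))-h_k(\xi)$ obeys the same bound by (3.5).

(a) The bound $C\eta^2Y$ follows from (3.4) and (3.5). To gain the factor $\xi^2$, we distribute derivatives as in [2, 14].

Let $D_k=t^{-1}\partial_y+iky$, so that $i\xi\mathcal T_k=\mathcal T_kD_k$ and $D_1v_j=v_{j+1}$. Consider a monomial $G=g_1g_2g_3$ of $N_k(v)$, and let $h$ be the corresponding term of $h_k$. Put $\sigma_j=-1$ if $g_j$ is conjugated and $\sigma_j=1$ otherwise, so that $k=\sum\sigma_j$. Then $g_j^+:=D_{\sigma_j}g_j$ is a component of $V$ or $\bar V$, and
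$$D_kG=k\sigma_1g_1^+g_2g_3+t^{-1}(G'-k\sigma_1g_1'g_2g_3).$$
Apply $D_k$ again. On the first term, use the same identity with the second factor distinguished. On the remaining terms, use Leibniz' rule and $D_{\sigma_j}(g_j')=(g_j^+)'-i\sigma_jg_j$. We obtain
$$D_k^2G=k^2\sigma_1\sigma_2\,g_1^+g_2^+g_3+t^{-1}B,\qquad\|B\|_1\lesssim\|V\|_\infty\|V\|_2\|V\|_{H^1}\lesssim\eta^2t^{1/4+\gamma}Y.$$
Since $\|\mathcal T_k\|_{L^1\to L^\infty}\lesssim t^{1/2}$, the last term contributes $O(\eta^2Y)$. By (3.4) and (3.5), $\mathcal T_k$ of the first term equals $-\xi^2h+O(\eta^2Y)$. Hence $\xi^2|\mathcal T_kG-h|\lesssim\eta^2Y$.

(c) Constants in this part depend on $r$. Let $\chi_r$ be a smooth cutoff, equal to $1$ near $0$ and supported in $|y|\le r/6$. Put
$$\tilde v_0=\chi_rv_0+(1-\chi_r)\frac{v_1}{iy},\qquad\tilde G=N_k(\tilde v_0,v_1).$$
Then $\tilde v_0-v_0=(1-\chi_r)v_0'/(ity)$ has $L^1$ norm $O(t^{-3/4}Y)$. Therefore $|H_k-\mathcal T_k\tilde G|\lesssim\eta^2t^{-1/4}Y$.

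On $|y|\le r/6$, the kernel in (3.4) is $O(t^{-1/2})$, and $\tilde G'$ has $L^2$ norm $O(\eta^2t^{1/4}Y)$. On $|y|\ge r/6$, the function $\tilde G$ involves only $v_1$, so $\tilde G'$ has $L^2$ norm $O(\eta^2\varepsilon t^\gamma)$ there. Thus $|\mathcal T_k\tilde G(\xi)-\tilde G(y_0)|\lesssim\eta^2(\varepsilon+Y)t^{-a}$.

Finally, $|v_1-iy\alpha|\lesssim\varepsilon t^{-a}$ by (3.3) and (3.4). Hence $|\tilde G(y_0)-h_k|\lesssim\eta^2\varepsilon t^{-a}$. ∎

## 4. Control of $Ju$ by the zero mode

Put $\kappa=0$ when we work under (G), and $\kappa=1$ otherwise.

**Lemma 4.1.** For $1\le T\le T'\le\min(2T,T_*)$,
$$\|\alpha'(T')-\alpha'(T)\|_2\lesssim T^{1/4}\mathcal M,\qquad\mathcal M:=\sup_{[T,T']}\bigl(\kappa|z|^3+\eta^2Y\bigr).$$

*Proof.* Differentiate (3.2) in $\xi$. Since $\|H_k'\|_2\lesssim\eta^2t^{1/4}Y$, it suffices to show $\|I\|_2\lesssim T^{1/4}\mathcal M$, where
$$I(\xi)=\int_T^{T'}\xi e^{i\omega_kt\xi^2}H_k\,dt,\qquad k\ne1 .$$
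Note that $|N_k(z,0)|\lesssim\kappa|z|^3$. For $|\xi|\le T^{-1/2}$, (3.5) and Lemma 3.1(a) therefore give $|H_k|\lesssim\mathcal M$. This region contributes $O(T^{1/4}\mathcal M)$.

Split the remaining frequencies into the sets $\Omega_\lambda=\{\lambda\le|\xi|\le2\lambda\}$, where $\lambda=2^jT^{-1/2}$ and $j\ge0$.

*Step 1: regularization.* Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Put
$$\Pi=\chi\Bigl(\frac{-i\partial_\xi}{T\lambda}\Bigr),\qquad w=\Pi v,\qquad\tilde H=\mathcal T_kN_k(w).$$
Then $\|w\|_\infty\lesssim\eta$ and $\|H_k-\tilde H\|_2\lesssim\eta^2\|v-w\|_2$.

The equations for $u$ and $u_x$ become $i\partial_tv+\frac1{2t^2}v''=t^{-1}E$, where $E=(E_0,E_1)$ satisfies
$$|E_0|\lesssim|V|^3,\qquad|E_1|\lesssim|V|^2(|v_1|+|v_2|).$$
Hence $\partial_t\tilde H=t^{-2}\mathcal T_kB_1+t^{-1}\mathcal T_kB_2$. With $dN_k$ denoting the real differential,
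$$B_1=dN_k(w)[\tfrac i2w'']-\tfrac i{2k}N_k(w)'',\qquad B_2=dN_k(w)[-i\Pi E].$$
The inequality $\|w'\|_4^2\lesssim\|w\|_\infty\|w''\|_2$ gives $\|B_1\|_2\lesssim\eta^2\|w''\|_2$.

*Step 2: localization.* Let $\|g\|_{(\lambda)}=\|\lambda(\lambda^2+\xi^2)^{-1}g\|_2$. Consider a Fourier multiplier whose symbol satisfies $|n^{(j)}|\lesssim\lambda^j$ for $j=0,1,2$. By Plancherel's theorem and Leibniz' rule, it is bounded in the norm $\|(\lambda^2+\xi^2)g\|_2$, uniformly in $\lambda$. By duality it is bounded in $\|\cdot\|_{(\lambda)}$.

Since $T\lambda^2\ge1$, this applies to $\Pi$ and to the symbol $n(x)=e^{-ix^2/(2kt)}\chi(x/(6T\lambda))$. Both $N_k(w)$ and $B_2$ have spectrum in $[-6T\lambda,6T\lambda]$. Therefore
$$\|\xi^{-1}\tilde H\|_{L^2(\Omega_\lambda)}+\|\xi^{-1}\mathcal T_kB_2\|_{L^2(\Omega_\lambda)}\lesssim\|N_k(w)\|_{(\lambda)}+\|B_2\|_{(\lambda)}\lesssim\|\Gamma\|_{(\lambda)},$$
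where
$$\Gamma=\kappa|z|^3+\eta^2|V-A(0)|,\qquad A(0)=(z,0,0).$$
The last inequality follows from the boundedness of $\Pi$ and these pointwise bounds:

- $|N_k(w)|\lesssim\kappa|z|^3+\eta^2|\Pi(v-(z,0))|$, because $\Pi$ fixes constants.
- If $\kappa=1$, then $|B_2|\lesssim\eta^2|\Pi E|$ and $|E|\lesssim|V|^3\lesssim\Gamma$.
- If $\kappa=0$, every monomial of $N_k$ contains the second argument or its conjugate. Hence $|B_2|\lesssim\eta^4|\Pi v_1|+\eta^2|\Pi E_1|$, while $\eta^2|v_1|+|E_1|\lesssim\Gamma$.

*Step 3: summation.* On $\Omega_\lambda$, write $H_k=\tilde H+(H_k-\tilde H)$, and integrate the $\tilde H$ term by parts in $t$. This is possible because $\omega_k\ne0$. We get
$$\|I\|_{L^2(\Omega_\lambda)}\lesssim\|\Gamma(T)\|_{(\lambda)}+\|\Gamma(T')\|_{(\lambda)}+\frac1T\int_T^{T'}\Bigl(\|\Gamma\|_{(\lambda)}+\eta^2T\lambda\|v-w\|_2+\frac{\eta^2}{T\lambda}\|w''\|_2\Bigr)dt .$$
We have $\sum_\lambda\lambda^2(\lambda^2+\xi^2)^{-2}\lesssim T\langle\sqrt T\xi\rangle^{-2}$. So (3.6) gives $\sum_\lambda\|\Gamma\|_{(\lambda)}^2\lesssim T^{1/2}\mathcal M^2$ at each time. By Plancherel's theorem and summation of geometric series,
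$$\sum_\lambda\Bigl((T\lambda)^2\|v-w\|_2^2+(T\lambda)^{-2}\|w''\|_2^2\Bigr)\lesssim\|v'\|_2^2\lesssim T^{1/2}Y^2 .$$
Minkowski's inequality in $\ell^2_\lambda$ completes the proof. ∎

**Lemma 4.2.** For $1\le t\le T_*$,
$$Y(t)\lesssim\varepsilon t^{-a}+\kappa|z(t)|^3 .$$

*Proof.* Put $Y^*(t)=\sup_{1\le s\le t}s^aY(s)$ and $Z^*(t)=\kappa\sup_{1\le s\le t}s^a|z(s)|^3$. Sum Lemma 4.1 over dyadic time intervals, and use (3.3) and $\|\alpha'(1)\|_2\lesssim\varepsilon$. This gives
$$t^{1/4}Y(t)\lesssim t^\gamma(\varepsilon+Z^*+\eta^2Y^*).$$
Hence $Y^*\lesssim\varepsilon+Z^*$, which settles the case $\kappa=0$.

Let $\kappa=1$. By (3.8) and Lemma 3.1(a), $t\bigl|\partial_t|z|^3\bigr|\lesssim\eta^2(|z|^3+Y)$. Integrating from $s$ to $t$, multiplying by $s^a$, and taking the supremum gives
$$Z^*(t)\le t^a|z(t)|^3+C\eta^2\bigl(Z^*(t)+Y^*(t)\bigr).$$
Absorbing the last term yields $Y^*(t)\lesssim\varepsilon+t^a|z(t)|^3$. ∎

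Let a dot denote $t\partial_t$. By (3.8), Lemma 3.1(a) and Lemma 4.2, there are continuous functions $e_1,e_2$ with
$$\dot z=f(z)+e_1+e_2,\qquad|e_1|\lesssim\kappa\eta^2|z|^3,\qquad|e_2|\lesssim\eta^2\varepsilon t^{-a}.\tag{4.1}$$

*Proof of Proposition 4.* Suppose that (1.3) holds for all small data. Then (B), and hence (4.1), holds for all time with a fixed $K$. By homogeneity of $f$, we can choose $\psi$ with $\|\psi\|_X=1$ so that the solution $z_0$ of (1.2) starting at $e^{-i\pi/4}\hat\psi(0)$ is unbounded.

For $\varphi=\varepsilon\psi$, put $z_\varepsilon(s)=\varepsilon^{-1}z(e^{s/\varepsilon^2})$. By (3.1) and (4.1),
$$z_\varepsilon(0)\to z_0(0),\qquad \partial_sz_\varepsilon=f(z_\varepsilon)+O(\varepsilon^2+e^{-as/\varepsilon^2}).$$
By Gronwall's inequality, $z_\varepsilon\to z_0$ as $\varepsilon\to0$, on compact subintervals of the lifespan of $z_0$. This contradicts $|z_\varepsilon|\le K$. ∎

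## 5. Global existence

Assume the hypotheses of Theorem 1. Put
$$\zeta(t)=\varepsilon(1+\varepsilon^2\log t)^{-1/2},$$
so that $\dot\zeta=-\zeta^3/2$ and $\varepsilon t^{-a}\lesssim\zeta$.

**Lemma 5.1.** Under (G), $|z|\lesssim\varepsilon$. Under (S) or (S′), $|z|\lesssim\zeta$. In the latter two cases, if $|\hat\varphi(0)|\ge\varepsilon^2$, then also $|z(t)|\gtrsim(\varepsilon^{-4}+\log t)^{-1/2}$.

*Proof.* Under (G) we have $e_1=0$ and $\operatorname{Im}\mu_1=\operatorname{Im}\nu(0)\le0$. Hence $t\partial_t|z|\le|e_2|$, and the claim follows.

*A Lyapunov function.* Under (S), there is a smooth $2\pi$-periodic function $g$ with
$$p+q\,g_\theta<0.\tag{5.1}$$
If $q$ has no zeros, take $g_\theta=-(p+c)/q$. The constant $c$ for which this has mean zero is positive by (S).

If $q$ has zeros, choose $M$ with $p-Mq^2<0$ everywhere. Take $g_\theta=-Mq+c_b(q^2+b^2)^{-1/2}$, with $c_b$ chosen to make the mean zero. Since $\int|q|^{-1}=\infty$, we have $c_b\to0$ as $b\to0$. So (5.1) holds for small $b>0$.

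Under (S′), enlarge $\Sigma$ slightly at both ends to an interval $\Sigma'$ with the same properties. Then $g_\theta=-Mq$ gives (5.1) on $\Sigma'$ for large $M$.

*The perturbed equation.* Put
$$\tilde z(t)=z(t)+\int_t^{T_*}e_2\,\frac{ds}s=re^{i\theta}.$$
Then $\dot{\tilde z}=f(z)+e_1$ and $|\tilde z-z|\lesssim K^2\varepsilon^3t^{-a}$. Also $\tilde z(1)=e^{-i\pi/4}\hat\varphi(0)+O(K^2\varepsilon^3)$ by (3.1). Whenever $r\ge\frac12\varepsilon^2t^{-a}$, it follows that
$$\dot r=\bigl(p(\theta)+O(K^2\varepsilon)\bigr)r^3,\qquad\dot\theta=\bigl(q(\theta)+O(K^2\varepsilon)\bigr)r^2 .\tag{5.2}$$

Suppose that $|\hat\varphi(0)|\ge\varepsilon^2$. Then $r(1)>\frac12\varepsilon^2$. While (5.2) holds, $t^ar$ increases, because $r\lesssim\eta$. So (5.2) holds throughout, and $|z|\asymp r$. It gives $t\partial_t(r^{-2})\le C$, which proves the lower bound. Under (S′) it also shows that $\theta$ stays in $\Sigma'$.

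For the upper bound, let $\Lambda=re^{g(\theta)}\asymp r$. Take $C_1$ large, so that in particular $\Lambda(1)\le C_1\varepsilon$. At any time when $\Lambda>C_1\zeta$, (5.2) applies, and (5.1) gives
$$\dot\Lambda\le-c\Lambda^3\le-\tfrac12C_1\zeta^3=C_1\dot\zeta .$$
Hence $\Lambda\le C_1\zeta$ throughout, and $|z|\lesssim\zeta$. ∎

Lemmas 4.2 and 5.1 give the integrability that we need:
$$Y\lesssim\varepsilon t^{-a}+\kappa\zeta^3,\qquad\int_s^tY\frac{dt'}{t'}\lesssim\zeta(s).\tag{5.3}$$

For $b,\tau\ge0$ let
$$\Psi_\xi(b,\tau)=b\bigl(1-2\operatorname{Im}\nu(\xi)\,b^2\tau\bigr)^{-1/2}.$$
This is the flow of $\partial_\tau b=\operatorname{Im}\nu(\xi)\,b^3$. It is increasing in $b$.

**Lemma 5.2.** For $\xi\ne0$ and $\max(1,\xi^{-2})\le s\le t\le T_*$,
$$\Bigl||\alpha(t,\xi)|-\Psi_\xi\bigl(|\alpha(s,\xi)|,\log\tfrac ts\bigr)\Bigr|\lesssim\frac{\eta^3}{\langle\xi\rangle^2s\xi^2}+\int_s^t|R(t',\xi)|\frac{dt'}{t'}.$$
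The integral is $O(\eta^2\langle\xi\rangle^{-2}\zeta(s))$.

*Proof.* The last statement follows from Lemma 3.1(a) and (5.3).

By (B), $|h_k|\lesssim\eta^3\langle\xi\rangle^{-3}$. Then (3.7) gives $|\dot\alpha|\lesssim\eta^3\langle\xi\rangle^{-2}$, and so $|\dot h_k|\lesssim\eta^5\langle\xi\rangle^{-3}$. Put
$$\beta=\alpha+\sum_{k\ne1}\frac{d_ke^{i\omega_kt\xi^2}h_k}{\omega_kt\xi^2}.$$
Using $|\nu|\lesssim\langle\xi\rangle^3$, we obtain, for $t\xi^2\ge1$,
$$|\beta-\alpha|+\bigl|i\dot\beta-\nu|\beta|^2\beta-R\bigr|\lesssim\frac{\eta^3}{\langle\xi\rangle^2t\xi^2}.$$
Thus $|\beta|$ solves $\dot b=\operatorname{Im}\nu\,b^3$ almost everywhere, up to an error bounded by $|R|$ plus this quantity. The function $b\mapsto\operatorname{Im}\nu\,b^3$ is nonincreasing. So the distance from $|\beta|$ to any exact solution grows by at most the integral of the error. This proves the lemma. ∎

*Proof of (1.3).* For $t\le1$, we have $\mathcal B(t)\lesssim\|u(t)\|_X\lesssim\varepsilon$.

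Let $t\ge1$. If $t\xi^2\le1$, then $|\alpha(t,\xi)|\le|z|+Y\lesssim\varepsilon$ by (3.5). Otherwise, apply Lemma 5.2 with $s=\max(1,\xi^{-2})$. At that time $\langle\xi\rangle^2|\alpha(s,\xi)|\lesssim\varepsilon$ is already known, so $\langle\xi\rangle^2|\alpha(t,\xi)|\lesssim\varepsilon+\eta^3\lesssim\varepsilon$. It follows that $\|V\|_\infty\lesssim\|A\|_\infty+Y\lesssim\varepsilon$.

Therefore $\mathcal B\le C_2\varepsilon$ on $[0,T_*]$, with $C_2\ge1$ independent of $K$. Take $K=2C_2$. Continuity of $\mathcal B$, Lemma 2.1 and the local theory give global existence and (1.3). ∎

All the estimates above now hold for all time, with $\eta\asymp\varepsilon$.

## 6. The $L^2$ asymptotics

Assume (W), and put $\tau=\log t\ge1$. Recall that $\|u(t)\|_2=\|\alpha(t)\|_2$.

For $|\xi|\ge t^{-1/8}$, Lemma 5.2 with $s=\sqrt t$ gives $|\alpha(t,\xi)|\lesssim\tau^{-1/2}|\xi-\xi_0|^{-1}$. Hence, for every $h>0$,
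$$\int_{|\xi-\xi_0|\ge h}|\alpha(t,\xi)|^2d\xi\lesssim\frac1{h\tau}+\varepsilon^2t^{-1/8}.\tag{6.1}$$
Take $h=1/(\varepsilon\sqrt\tau)$ and use $|\alpha|\lesssim\varepsilon$ on the complementary set. This gives $\|u\|_2^2\lesssim\varepsilon\tau^{-1/2}$. Together with $\|u\|_2\lesssim\varepsilon$, it proves (1.1) and completes **Theorem 1**.

We shall also use the elementary formula
$$\int_{r_1\le|\xi-\xi_0|\le r_2}\Psi_\xi(b,\tau)^2d\xi=\frac{\pi b}{\sqrt{2c_0\tau}}+O\Bigl(b^2r_1+\frac1{r_2\tau}\Bigr),\qquad b\ge0,\tag{6.2}$$
whose main term is the integral over $\mathbb R$.

### Proof of Theorem 2

On a fixed neighbourhood $\mathcal U$ of $\xi_0$,
$$|R|\lesssim\varepsilon^3t^{-a},\qquad\|\alpha'(t)\|_{L^2(\mathcal U)}\lesssim\varepsilon t^\gamma .$$
Under (G), this follows from Lemma 3.1(a) and Lemma 4.2. If $\xi_0\neq0$, it follows from Lemma 3.1(c), (5.3) and (3.3).

Since $\operatorname{Im}\nu(\xi_0)=0$, we obtain
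$$\bigl||\alpha(t,\xi_0)|-|\alpha(s,\xi_0)|\bigr|\lesssim\varepsilon^3\langle s\rangle^{-a},\qquad0\le s\le t.\tag{6.3}$$
Here we use (3.1) on a bounded initial time interval. After that we use Lemma 5.2 if $\xi_0\ne0$, and (4.1) if $\xi_0=0$. So $m$ exists and equals $|\hat\varphi(\xi_0)|+O(\varepsilon^3)$.

Let $t$ be large, $s=\tau^5$, and $I=\{\tau^{-1}\le|\xi-\xi_0|\le\tau^{-1/3}\}$. On $I$ we have $s\xi^2\ge\tau^3$, and $s^{-a}\le\tau^{-1}$. Lemma 5.2 gives
$$|\alpha(t,\xi)|=\Psi_\xi(|\alpha(s,\xi)|,\tau-5\log\tau)+O(\tau^{-1}).$$
By (6.3) and the bound on $\alpha'$,
$$|\alpha(s,\xi)|=m+O\bigl(s^{-a}+|\xi-\xi_0|^{1/2}s^\gamma\bigr)=m+O(\tau^{-1/6+5\gamma}).$$
Monotonicity of $\Psi_\xi$ and (6.2) now give
$$\int_I|\alpha(t,\xi)|^2d\xi=\frac{\pi m}{\sqrt{2c_0\tau}}+O(\tau^{-2/3+5\gamma}).$$
The complement of $I$ contributes $O(\tau^{-2/3})$, by (1.3) and (6.1). Choosing $\gamma\le\delta/5$ proves (1.4).

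For the last assertion, let $\alpha_c$ be the profile of the solution with datum $\varepsilon_1\psi+c\psi_1$, where $|c|\le M\varepsilon_1^3$. The map $(t,c)\mapsto\alpha_c(t,\xi_0)$ is continuous, by Lemma 2.1 and the inequality $\|\hat g\|_\infty^2\lesssim\|g\|_2\|xg\|_2$. At $t=0$ it equals $e^{-i\pi/4}c$.

Take $M$ large and then $\varepsilon_1$ small. By (6.3) with $s=0$, the map never vanishes on the circle $|c|=M\varepsilon_1^3$. Its winding number on that circle is therefore $1$ for all $t$. So for each integer $n$ there is $c_n$ in the disc with $\alpha_{c_n}(n,\xi_0)=0$.

By (6.3), $|\alpha_{c_n}(s,\xi_0)|\lesssim\langle s\rangle^{-a}$ for $s\le n$. Any limit point $c$ of $(c_n)$ satisfies this bound for all $s$, and so has $m=0$. ∎

### Proof of Theorem 3

By Lemma 5.1 and (5.3), for $t'\ge2$,
$$|z(t')|\lesssim(\log t')^{-1/2},\qquad Y(t')\lesssim(\log t')^{-3/2}.$$
Let $t$ be large, and put $\ell=\log\tau$ and $s=\tau\ell$. By (3.5),
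$$|\alpha(t',\xi)-z(t')|\lesssim\ell^{-3/4}\qquad\text{if }t'\ge s\text{ and }t'\xi^2\le\ell^3.\tag{6.4}$$

*Step 1: a bound near frequency zero.* We claim that
$$|\alpha(t',\xi)|\lesssim\ell^{-1/2}\qquad\text{if }t'\ge s\text{ and }|\xi|\le\ell\tau^{-1/2}.\tag{6.5}$$
For $t'\xi^2\le\ell^3$, this follows from (6.4). For later times, apply Lemma 5.2 starting at the time $\ell^3/\xi^2\ge s$. The error there is $O(\ell^{-3}+\zeta(s))=O(\ell^{-1/2})$, which proves the claim.

By (6.5) and (6.1), the complement of $I=\{1\le\sqrt\tau|\xi|\le\ell\}$ contributes $O(\tau^{-1/2}\ell^{-1})$ to $\|u(t)\|_2^2$.

*Step 2: the main term.* For $\xi\in I$ and $t'\ge s$, Lemma 3.1(b) and (6.5) give $|R(t',\xi)|\lesssim Y(t')/\ell$. By Lemma 5.2 and (5.3),
$$|\alpha(t,\xi)|=\Psi_\xi(|\alpha(s,\xi)|,\tau-\log s)+O\Bigl(\frac1{s\xi^2}+\ell^{-3/2}\Bigr).$$
The error has $L^2(I)$ norm $O(\tau^{-1/4}\ell^{-1})$. The main term has $L^2(I)$ norm $O(\tau^{-1/4})$, by (6.2). So the error changes $\int_I|\alpha(t,\xi)|^2d\xi$ by $O(\tau^{-1/2}\ell^{-1})$.

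Equation (3.8) gives $|z(s)-z(\tau)|\lesssim\ell^{-3/2}\log\ell$. With (6.4), this shows that $|\alpha(s,\xi)|=|z(\tau)|+O(\ell^{-3/4})$ on $I$. Monotonicity of $\Psi_\xi$ and (6.2) yield
$$\|u(t)\|_2^2=\frac{\pi}{\sqrt{2c_0\tau}}\bigl(|z(\tau)|+O(\ell^{-3/4})\bigr).$$
This is (1.5). The upper and lower bounds in the theorem follow from Lemma 5.1.

*Step 3: the limit.* Suppose that $|\hat\varphi(0)|\ge\varepsilon^2$ and that $q$ changes sign. Write $z(t)=re^{i\theta}$ with $\theta$ continuous. For large $t$ we have $r\asymp(\log t)^{-1/2}$, and Lemma 3.1(b) gives $R(t,0)=O(r^5)$. Hence, as $t\to\infty$,
$$\dot\theta=r^2\bigl(q(\theta)+o(1)\bigr),\qquad t\partial_t(r^{-2})=-2p(\theta)+o(1).$$

Each point where $q\ne0$ can eventually be crossed by $\theta$ in one direction only. Since $q$ is periodic and takes both signs, $\theta$ is bounded. Since the zeros of $q$ are isolated, $\theta$ converges to some $\theta_*$. Since $\int^\infty r^2\,dt/t=\infty$, we must have $q(\theta_*)=0$.

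It follows that $r^{-2}/\log t\to-2p(\theta_*)$, and this limit is positive by the upper bound on $r$. Thus $|z(\tau)|\sim(2|p(\theta_*)|\ell)^{-1/2}$. Inserting this into (1.5) gives (1.6). ∎

## References

1. A. P. Calderón, *Commutators of singular integral operators*, Proc. Nat. Acad. Sci. USA 53 (1965).
2. N. Hayashi, P. I. Naumkin, *Asymptotics of small solutions to nonlinear Schrödinger equations with cubic nonlinearities*, Int. J. Pure Appl. Math. 3 (2002).
3. N. Hayashi, P. I. Naumkin, *Global existence for the cubic nonlinear Schrödinger equation in lower order Sobolev spaces*, Differential Integral Equations 24 (2011).
4. N. Hayashi, P. I. Naumkin, *Logarithmic time decay for the cubic nonlinear Schrödinger equations*, Int. Math. Res. Not. (2015).
5. N. Hayashi, P. I. Naumkin, P.-N. Pipolo, *Smoothing effects for some derivative nonlinear Schrödinger equations*, Discrete Contin. Dyn. Syst. 5 (1999).
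6. N. Hayashi, P. I. Naumkin, H. Sunagawa, *On the Schrödinger equation with dissipative nonlinearities of derivative type*, SIAM J. Math. Anal. 40 (2008).
7. N. Hayashi, T. Ozawa, *Remarks on nonlinear Schrödinger equations in one space dimension*, Differential Integral Equations 7 (1994).
8. C. Li, Y. Nishii, Y. Sagawa, H. Sunagawa, *On the derivative nonlinear Schrödinger equation with weakly dissipative structure*, J. Evol. Equ. 21 (2021), 1541–1550.
9. C. Li, Y. Nishii, Y. Sagawa, H. Sunagawa, *Upper and lower $L^2$-decay bounds for a class of derivative nonlinear Schrödinger equations*, Discrete Contin. Dyn. Syst. 42 (2022), 5893–5908.
10. C. Li, Y. Nishii, Y. Sagawa, H. Sunagawa, *Recent advances on Schrödinger equations with dissipative nonlinearities*, arXiv:2303.17801.
11. C. Li, Y. Sagawa, H. Sunagawa, S. Washio, *Remarks on $L^2$-decay of small solutions to derivative nonlinear Schrödinger equations with weakly dissipative structure*, OCAMI preprint 26-11 (August 2026).
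12. J. Murphy, F. Pusateri, *Almost global existence for cubic nonlinear Schrödinger equations in one space dimension*, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1605.03247.
13. P. I. Naumkin, *The dissipative property of a cubic non-linear Schrödinger equation*, Izv. Math. 79 (2015), 346–374.
14. Y. Sagawa, H. Sunagawa, *The lifespan of small solutions to cubic derivative nonlinear Schrödinger equations in one space dimension*, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1511.03126.
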